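# Wider ranges of tightness for the Kővári–Sós–Turán bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\mathrm{ex}(n,K_{s,t})=\Theta(n^{2-1/s})$ when $s$ is large and $t\ge 4.62^s$, and that $z(n,n;s,t)=\Theta(n^{2-1/s})$ when $t\ge 2^{s+o(s)}$. The previous bases were $9$ and $3$. We also prove that $z(m,n;s,t)=\Omega(mn^{1-1/s})$ for all $m\le n^{c_st}$. This answers a question of Conlon up to the value of the constant $c_s$.

## 1. Introduction

Let $\mathrm{ex}(n,H)$ be the maximum number of edges in an $H$-free graph, or uniform hypergraph, on $n$ vertices. Let $z(m,n;s,t)$ be the maximum number of edges in a bipartite graph with parts of sizes $m$ and $n$ in which no $s$ vertices of the first part have $t$ common neighbours. Kővári, Sós and Turán [KST] proved that, for fixed $2\le s\le t$,
$$\mathrm{ex}(n,K_{s,t})=O(n^{2-1/s}),\qquad z(m,n;s,t)=O(mn^{1-1/s}+n).$$
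Whether these bounds are tight is a central problem of extremal graph theory. In the unbalanced case, Conlon [Co] asked whether
$$z(m,n;s,t)=\Omega(mn^{1-1/s})\tag{1}$$
holds for all $m\le n^{t/s}$. The exponent $t/s$ cannot be increased, because exchanging the two sides gives $z(m,n;s,t)=O(nm^{1-1/t}+m)$.

### Best previous results

- **Turán problem.** Norm graphs give tightness for $t>(s-1)!$ [KRS, ARS]. Bukh [Bu] proved tightness for $t>9^s s^{4s^{2/3}}$. Chen, Liu, Yang and Ye [CLYY] extended this to complete partite hypergraphs, again with base $9$.
- **Balanced Zarankiewicz problem.** Bukh [Bu] proved (1) for $m=n$ and $t>3^{s+o(s)}$.
- **Conlon's question.** The answer is yes for $s=2$ [AMMV]. For $s\ge3$, the bound (1) was known for $\log_n m\le c_st^{\theta}$ with $\theta=1/(s-1)$ [Co], with $\theta=1/(1+2\log s)$ [Bu], and with $\theta=1/(2+\log s-\frac1{s+1})$ [CLYY]. All these exponents are at most $1/2$.

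### New results

Put $\gamma=2^{9/100}(3/2)^{1/5}=1.1542\ldots$, so that $4\gamma<4.62$.

**Theorem 1.** *For all sufficiently large $s$ and all $t\ge4.62^s$,*
$$\mathrm{ex}(n,K_{s,t})=\Theta(n^{2-1/s}).$$
*More generally, let $k\ge2$ and $s_1,\dots,s_{k-1}\ge2$, and put $s=\prod s_i$ and $\sigma=\max s_i$. If $s$ exceeds an absolute constant and $t\ge4^s\gamma^\sigma s^{4s^{2/3}}$, then the complete $k$-partite $k$-uniform hypergraph satisfies $\mathrm{ex}(n,K_{s_1,\dots,s_{k-1},t})=\Theta(n^{k-1/s})$.*

**Theorem 2.** *For all sufficiently large $s$ and all $t\ge2^s s^{4s^{2/3}}$,*
$$z(n,n;s,t)=\Theta(n^{2-1/s}).$$

**Theorem 3.** *Let $s\ge2$ and $C_s=4s^3\,9^s(s!)^2$. For every $t\ge C_s$, the bound (1) holds for all $m\le n^{t/C_s}$.*

For $\ell\ge1$, let $t(s,\ell)$ be the least $t$ such that (1) holds for all $m\le n^\ell$. Theorem 3 gives
$$s\ell\le t(s,\ell)\le\lceil C_s\ell\rceil .$$
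This determines the order of $t(s,\ell)$ for every fixed $s$.

We do not obtain the exact constant $1/s$ in Conlon's question. Theorems 1 and 2 do not reach $t=s$, and norm graphs remain better for small $s$. The upper bounds in all the theorems are known [KST, Er], so we prove only lower bounds.

### Method

Our constructions bear some resemblance to one of Hou, Hu and Wang [HHW], who studied $\mathrm{ex}(n,K_{a,b},K_{3,t})$. They design a fibred point set whose linear sections can be controlled directly. Inside a fibre they use only quadratic equations. Across fibres they use interpolation on curves. A non-exceptional section then has at most $2r$ points, while containing a transverse curve costs $2r+1$ linear conditions.

Both features have analogues here in higher dimensions.

- For Theorems 1 and 2 we use a fibration whose base has dimension $O(s^{2/3})$. High degrees in the base then cost only a subexponential factor, and quadrics suffice to control sections of the fibres.
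- For Theorem 3 we find a variety on which containing *any* curve costs a number of conditions proportional to the size of a section.

The passage from varieties to graphs, the slicing by polynomials of increasing degrees, and the use of independent point sets follow Bukh [Bu]; see also [Co, CLYY].

## 2. Tools

Throughout, $q$ is a large prime. Implied constants may depend on all fixed parameters, but not on $q$. Dimensions and irreducible components are taken over $\overline{\mathbb F}_q$, and $Z(\cdot)$ denotes a common zero set. "Random" means uniformly distributed.

We use two forms of Bézout's inequality [Fu, §8.4, §12.2, Example 12.3.1].

**(B1)** Intersect a variety $X$ with hypersurfaces of degrees $d_1,\dots,d_j$. The degrees of all the irreducible components of the intersection sum to at most $d_1\cdots d_j\deg X$. In particular, every variety below has $O(1)$ components.

**(B2)** Consider $N+r$ polynomials on $\mathbb A^N\times\mathbb A^r$ of bidegrees at most $(a_i,b_i)$. Their number of isolated common zeros is at most the coefficient of $\alpha^N\beta^r$ in $\prod_i(a_i\alpha+b_i\beta)$.

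We also use the following interpolation bound.

**(I)** Suppose an $\mathbb F_q$-space of polynomials contains $h$ members that are linearly independent on a variety $X$. Then a random member vanishes on $X$ with probability at most $q^{-h}$.

Indeed, the members vanishing on $X$ form a subspace of codimension at least $h$. On an irreducible affine variety of dimension $\delta$, some $\delta$ coordinates are algebraically independent. So one may take $h=\binom{\delta+e}{e}$ for polynomials of degree at most $e$, and $h=\binom{\delta+1}2$ for quadratic forms.

**Definition.** An *$(s,T,B)$-system* consists, for each large prime $q$, of a set $Y$ with $q^s/4\le|Y|\le2q^s$ and a finite-dimensional $\mathbb F_q$-space $V$ of $\mathbb F_q$-valued functions defined on $Y$, or on a larger set. We require that independent random $g_1,\dots,g_s\in V$ satisfy
$$\Pr\big[\,|Y\cap Z(g_1,\dots,g_s)|>B\,\big]=O(q^{-T}).\tag{2}$$
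Points are *independent* if their evaluation functionals on $V$ are linearly independent.

**Lemma 4.** *Suppose an $(s,T,B)$-system exists, and let $t>B$.*

*(a) If $T\ge s^2\ell+2$, then (1) holds for all $m\le n^\ell$.*

*(b) Let $s=s_1\cdots s_{k-1}$ with $2\le s_i\le\sigma$. If $T\ge s^2+2$ and any $\sigma$ distinct points of $Y$ are independent, then $\mathrm{ex}(n,K_{s_1,\dots,s_{k-1},t})=\Omega(n^{k-1/s})$.*

*Proof.* Take $k=2$ in (a). By Bertrand's postulate, choose $q=\Theta(n^{1/s})$ with $2kq^s\le n$. Unused vertices will be isolated.

(a) Choose independent random $g_1,\dots,g_m\in V$, and join $i\in\{1,\dots,m\}$ to $y\in Y$ if $g_i(y)=0$. By (2), a forbidden $K_{s,t}$ occurs with probability $O(m^sq^{-T})=O(q^{-2})$.

The expected number of edges is at least $m|Y|/q$. Outcomes containing a forbidden copy contribute only $O(m|Y|q^{-2})$ to this expectation. So some other outcome has $\Omega(mq^{s-1})$ edges.

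(b) Take $k$ disjoint copies of $Y$ and a random $G\in V^{\otimes k}$. Declare $(y_1,\dots,y_k)$ an edge if $G(y_1,\dots,y_k)=0$. In a forbidden copy, each class lies within one part, and different classes lie in different parts.

Fix the classes of sizes $s_1,\dots,s_{k-1}$. There are $O(q^{s\sum s_i})=O(q^{s^2})$ ways to do so. The $s$ tensor products of their evaluation functionals are linearly independent. Hence the $s$ corresponding specializations of $G$ are independent random elements of $V$, and the last class must consist of common zeros of these.

By (2), a forbidden copy occurs with probability $O(q^{-2})$. The expected number of edges is at least $|Y|^k/q$, and we finish as in (a). ∎

## 3. A fibred construction and the proof of Theorem 2

Fix integers $N\ge s\ge2$, $0\le b\le N$, $T\ge3$ and $r\ge(2T)^{1/3}$. Use coordinates $(y,u)\in\mathbb A^N\times\mathbb A^r$.

Let $\mathcal P$ be spanned by all monomials of degree at most $2$ in $y_1,\dots,y_N$, together with all cubic monomials in $y_1,\dots,y_b$. Put
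$$V=\operatorname{span}\{p(y)\theta(u):p\in\mathcal P,\ \deg\theta\le T\}.$$
For $1\le j\le r$, put $e_j=\lfloor jT^{1/j}\rfloor$. Then
$$e_j\ge3,\qquad\binom{e_j+j}{j}\ge\Big(1+\frac{e_j}j\Big)^j\ge T,\qquad\prod_{j=1}^re_j\le r!\,T^{1+\log r}.\tag{3}$$

Choose independently random $f_1,\dots,f_{N-s}\in\mathcal P$ and random polynomials $h_j(y,u)$ of degree at most $e_j$, for $1\le j\le r$. Define
$$F=Z(f_1,\dots,f_{N-s})\subset\mathbb A^N,\qquad Y=\big(F(\mathbb F_q)\times\mathbb F_q^r\big)\cap Z(h_1,\dots,h_r),$$
and
$$B=2^N(3/2)^b\,\big(T(s+r)/2\big)^r\,T^{1+\log r}.\tag{4}$$

**Proposition 5.** *With probability at least $2/3$, we have $q^s/2\le|Y|\le2q^s$ and (2) holds, with an implied constant depending only on the fixed parameters.*

*Proof.* By (I), each $f_i$ vanishes on a component of $Z(f_1,\dots,f_{i-1})$ with probability $O(1/q)$. So $\dim F\le s$ with probability $1-O(1/q)$.

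Our spaces of polynomials contain all affine functions of their variables, so values at distinct points are pairwise independent. Apply Chebyshev's inequality first to $F(\mathbb F_q)$ and then, conditionally on $F$, to $Y$. It gives $|Y|=(1+o(1))q^s$ with probability $1-o(1)$.

Now fix the $f_i$ with $\dim F\le s$. We show that the event in (2) has probability $O(q^{-T})$ over the joint choice of the $g_i$ and the $h_j$, uniformly in the $f_i$. Markov's inequality then proves the proposition.

Put $W_j=(F\times\mathbb A^r)\cap Z(g_1,\dots,g_j)$. Call an irreducible variety *vertical* if $u$ is constant on it, and *horizontal* otherwise.

*Step 1: horizontal components.* On a horizontal variety some $u_i$ is nonconstant, so $1,u_i,\dots,u_i^T$ are linearly independent. By (I), except with probability $O(q^{-T})$, no $g_j$ vanishes on a horizontal component of $W_{j-1}$.

In that case, each horizontal component of $W_j$ is properly contained in a horizontal component of $W_{j-1}$. Since $\dim W_0\le s+r$, all horizontal components of $W_s$ have dimension at most $r$.

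*Step 2: vertical components.* Fix $u_0\in\mathbb F_q^r$. The polynomials $p_j=g_j(\cdot,u_0)$ are independent random elements of $\mathcal P$. Put $F_j=F\cap Z(p_1,\dots,p_j)$, and call $j$ a *stall* if
$$\dim F_j=\dim F_{j-1}\ge r+1.$$
At a stall, $p_j$ vanishes on a component of $F_{j-1}$ of dimension at least $r+1$. Given $p_1,\dots,p_{j-1}$, this has probability $O(q^{-\binom{r+3}2})$ by (I).

Since $\dim F_0\le s$, the inequality $\dim F_s\ge r+1$ requires at least $r+1$ stalls. Summing over $u_0$, the probability that this happens in some rational fibre is
$$O\big(q^{\,r-(r+1)\binom{r+3}2}\big)=O(q^{-r^3/2})=O(q^{-T}).$$

*Step 3: slicing.* Let $W'$ be the union of the components of $W_s$ that contain an $\mathbb F_q$-point. A vertical component of $W'$ lies over some $u_0\in\mathbb F_q^r$. So Steps 1 and 2 give $\dim W'\le r$, except with probability $O(q^{-T})$.

Cut $W'$ successively by $h_r,h_{r-1},\dots,h_1$. By (I) and (3), $h_j$ vanishes on a $j$-dimensional component of the preceding intersection with probability $O(q^{-T})$. Thus the final intersection is finite, except with probability $O(q^{-T})$.

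When it is finite, every $\mathbb F_q$-solution of the $N+r$ equations $f=g=h=0$ is isolated, because the components of $W_s$ outside $W'$ do not pass through it.

*Step 4: counting isolated rational solutions.* Choose $\tau\in\overline{\mathbb F}_q\setminus\mathbb F_q$ and substitute
$$y_i=\tau+w_i^2\quad(i\le b),\qquad y_i=\tau+w_i^3\quad(i>b).$$
Each isolated $\mathbb F_q$-solution lifts to $2^b3^{N-b}$ isolated solutions $(w,u)$. In the variables $(w,u)$, the polynomials $f_i$, $g_i$, $h_j$ have bidegrees at most $(6,0)$, $(6,T)$, $(3e_j,e_j)$ respectively. By (B2) and (3), the number of lifts is at most
$$6^N\Big(\prod_je_j\Big)\sum_{i=0}^r\binom si\binom ri\Big(\frac T2\Big)^i\le6^N\,r!\,T^{1+\log r}\binom{s+r}r\Big(\frac T2\Big)^r.$$
Dividing by $2^b3^{N-b}$ gives at most $B$. ∎

If $T=s^2+2$ and $r=\lceil(2T)^{1/3}\rceil$, then, since $3\cdot2^{1/3}<3.8$,
$$\big(T(s+r)/2\big)^r\,T^{1+\log r}\le s^{3.8s^{2/3}}\quad\text{for all large }s.\tag{5}$$

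**Proof of Theorem 2.** Take these values of $T$ and $r$, with $N=s$ and $b=0$. Proposition 5 gives an $(s,T,B)$-system with $B\le2^s s^{3.8s^{2/3}}$. Apply Lemma 4(a) with $\ell=1$. ∎

## 4. Removing dependencies and the proof of Theorem 1

To apply Lemma 4(b), we must show that $Y$ has few small dependent sets. We count them with exponential sums.

Fix a nontrivial additive character $\chi$ of $\mathbb F_q$. For a polynomial $p$ in $\mu$ variables, write $S(p)=\sum_{x\in\mathbb F_q^\mu}\chi(p(x))$. We use Deligne's bound [De, Théorème 8.4], as extended to singular leading forms by Katz [Ka]:

**(DK)** If $q>3$, $\deg p\le3$, and the cubic part $\Phi$ of $p$ satisfies $\dim\{x\in\mathbb A^\mu:\nabla\Phi(x)=0\}=\delta$, then $|S(p)|=O_\mu(q^{(\mu+\delta)/2})$.

When $\Phi=0$ this is the trivial bound.

**Lemma 6.** *Let $p$ be a random polynomial of degree at most $3$ in $\mu\ge0$ variables. For every integer $d\ge1$,*
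$$\mathbb E|S(p)|^d=O\big(q^{\mu d/2+d^{3/2}}\big).$$

*Proof.* Let $\Phi_j$ be the restriction of $\Phi$ to the first $j$ coordinates. Put $\Sigma_j=Z(\nabla\Phi_j)\subset\mathbb A^j$ and $\delta_j=\dim\Sigma_j$, so that $\delta_0=0$. Write
$$\Phi_{j+1}=\Phi_j+x_{j+1}Q_j(x_1,\dots,x_j)+x_{j+1}^2(\cdots).$$
Here $Q_j$ is a random quadratic form independent of $\Phi_j$, and
$$\Sigma_{j+1}\cap\{x_{j+1}=0\}=\Sigma_j\cap Z(Q_j).$$
Since $\Sigma_{j+1}$ is a cone, $\delta_{j+1}\le1+\dim(\Sigma_j\cap Z(Q_j))$.

So the sequence $\delta_j$ rises by at most one at each step. A rise from $i$ to $i+1$ requires $Q_j$ to vanish on an $i$-dimensional component of $\Sigma_j$. By (I), this has conditional probability $O(q^{-\binom{i+1}2})$. Ending at $\delta$ requires such a rise for every $i<\delta$, so
$$\Pr[\delta_\mu=\delta]=O\big(q^{-(\delta^3-\delta)/6}\big).$$
Now apply (DK), and note that for all $\delta\ge0$,
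$$\frac{\delta d}2-\frac{\delta^3-\delta}6\le\frac{(d+1/3)^{3/2}}3\le d^{3/2}.\qquad∎$$

Write $x_+=\max(x,0)$.

**Lemma 7.** *For random $p\in\mathcal P$ and every integer $d\ge1$,*
$$\mathbb E|S(p)|^d=O\big(q^{Nd/2+\frac12(d/2-b)_+^2+d^{3/2}}\big).$$

*Proof.* Split $y=(a,z)\in\mathbb F_q^b\times\mathbb F_q^{N-b}$ and write
$$p=z^{\mathsf T}Mz+z^{\mathsf T}(Ra+v)+p_0(a).$$
The symmetric matrix $M$, the matrix $R$, the vector $v$ and the polynomial $p_0$ of degree at most $3$ are independent and random.

Let $\kappa$ be the corank of $M$. Let $\rho$ be the rank of the map $\mathbb F_q^b\to\mathbb F_q^{N-b}/\operatorname{im}M$ induced by $R$, and put $x=\kappa-\rho\ge0$. By the standard counts of symmetric and rectangular matrices of given rank, a given pair $(\kappa,\rho)$ occurs with probability
$$O\big(q^{-\kappa(\kappa+1)/2-x(b-\rho)}\big).$$

Condition on $M,R,v$. The sum over $z$ vanishes unless $a$ lies in $H=\{a:Ra+v\in\operatorname{im}M\}$. This set is empty or is an affine space of dimension $b-\rho$. If it is nonempty, completing the square gives
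$$|S(p)|=q^{(N-b+\kappa)/2}\,\Big|\sum_{a\in H}\chi\big(p_0(a)+p_1(a)\big)\Big|,$$
where $p_1$ has degree at most $2$ and is determined by $M,R,v$.

The restriction of $p_0+p_1$ to $H$ is a random polynomial of degree at most $3$. By Lemma 6, the conditional $d$-th moment is $O(q^{(N+x)d/2+d^{3/2}})$. Finally,
$$\frac{xd}2-\frac{(x+\rho)^2}2-x(b-\rho)=x\Big(\frac d2-b\Big)-\frac{x^2}2-\frac{\rho^2}2\le\frac12\Big(\frac d2-b\Big)_+^2.$$
Summing over the $O(1)$ pairs $(\kappa,\rho)$ proves the lemma. ∎

**Proof of Theorem 1.** Use the construction of Section 3 with
$$T=s^2+2,\qquad r=\lceil(2T)^{1/3}\rceil,\qquad b=\lceil\sigma/5\rceil,\qquad N=2s+\lceil0.09\,\sigma\rceil.$$
We assume $s$ is large enough that (5) holds and $r\ge2\sqrt s+3$.

A *circuit* is a minimal dependent set. Consider a circuit $\{(y^{(i)},u^{(i)})\}_{i=1}^d$ in $\mathbb F_q^{N+r}$ with $d\le\sigma$. Then $d\ge4$, because $V$ contains all polynomials of degree at most $2$. There are nonzero $c_i\in\mathbb F_q$ with
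$$\sum_ic_i\,g(y^{(i)},u^{(i)})=0\quad\text{for all }g\in V.$$

Choose $\theta(u)$ of degree less than $d$ that equals $1$ at $u^{(1)}$ and vanishes at every $u^{(i)}\ne u^{(1)}$. Taking $g=p\theta$ gives $\sum_{i:\,u^{(i)}=u^{(1)}}c_ip(y^{(i)})=0$ for all $p\in\mathcal P$. Since $g(\cdot,u^{(1)})\in\mathcal P$ for every $g\in V$, the points over $u^{(1)}$ are already dependent. By minimality, all the $u^{(i)}$ are equal, and
$$\sum_{i=1}^dc_i\,p(y^{(i)})=0\quad\text{for all }p\in\mathcal P.\tag{6}$$

For fixed $c_1,\dots,c_d$, orthogonality of characters shows that the number of tuples $(y^{(i)})$ satisfying (6) is $\mathbb E_p\prod_iS(c_ip)$. By Hölder's inequality, this is at most $\mathbb E_p|S(p)|^d$. There are at most $q^{d+r}$ choices for the $c_i$ and the common value of $u$.

Evaluation of $\mathcal P$ on the circuit has rank $d-1$. Each $f_i$ and each $h_j$ is drawn from a space containing $\mathcal P$, since $e_j\ge3$. So the circuit lies in $Y$ with probability at most $q^{-(N-s+r)(d-1)}$.

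By Lemma 7, the expected number of circuits of size $d$ in $Y$ is $O(q^{E_d})$, where
$$\begin{aligned}E_d&=d+r+\tfrac{Nd}2+\tfrac12(\tfrac d2-b)_+^2+d^{3/2}-(N-s+r)(d-1)\\&=s+d+d^{3/2}+\tfrac12(\tfrac d2-b)_+^2-(d-2)(r+\tfrac N2-s).\end{aligned}$$
For $4\le d\le\sigma\le s$ we have
$$\tfrac12(\tfrac d2-b)_+^2\le0.045\,d^2\le(d-2)(\tfrac N2-s)+0.09\,d$$
and
$$(d-2)r\ge dr/2\ge d^{3/2}+1.5\,d.$$
Therefore $E_d\le s-0.41d\le s-1$.

By Markov's inequality, with probability $1-O(1/q)$ the set $Y$ contains at most $q^s/4$ circuits of size at most $\sigma$. Fix an outcome for which this and the conclusion of Proposition 5 both hold, and delete one point from each such circuit. Deleting points preserves (2).

We obtain an $(s,T,B)$-system in which any $\sigma$ distinct points are independent. By (4) and (5),
$$B\le3\cdot4^s\gamma^\sigma s^{3.8s^{2/3}}<4^s\gamma^\sigma s^{4s^{2/3}}$$
for large $s$. Lemma 4(b) gives the hypergraph statement. The graph statement is the case $k=2$, $\sigma=s$, since $4\gamma<4.62$. ∎

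## 5. Abelian varieties and the proof of Theorem 3

Fix integers $s\ge2$ and $T\ge1$, and put $\Delta=3^s s!$. Choose a prime $D$ with
$$s\Delta T\le D\le2s\Delta T.$$
We construct an $(s,T,\Delta D)$-system. Standard facts on abelian varieties can be found in [Mu].

### The variety

For every large prime $q$, there are elliptic curves $E_1,\dots,E_s$ over $\mathbb F_q$ that are pairwise non-isogenous over $\overline{\mathbb F}_q$, each with a point $\xi_i\in E_i(\mathbb F_q)$ of order $D$.

To see this, recall that for each nonzero integer $a$ with $a^2<4q$ there is an ordinary elliptic curve with $q+1-a$ rational points [Wa, Theorem 4.1]. There are $\Omega(\sqrt q)$ such $a$ with $D\mid q+1-a$. The geometric endomorphism algebra of the curve is $\mathbb Q(\sqrt{a^2-4q})$, and it is invariant under geometric isogeny. An imaginary quadratic field has at most $12$ algebraic integers of norm $q$, so it arises from at most $12$ values of $a$. We can therefore choose $s$ curves with distinct fields.

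Let $\lambda_i:E_i\to E_i'=E_i/\langle\xi_i\rangle$ be the quotient isogenies, each of degree $D$. Define
$$A=\Big(\prod_iE_i\Big)\Big/\Big\{(j_1\xi_1,\dots,j_s\xi_s):\sum_ij_i\equiv0\pmod D\Big\},\qquad A'=\prod_iE_i'.$$
The natural map $\pi:A\to A'$ is a separable isogeny whose kernel $\Gamma$ is cyclic of order $D$. Each $E_i$ embeds in $A$, and its image contains $\Gamma$. So, regarding $E_i'$ as a factor of $A'$,
$$\pi^{-1}(E_i')=E_i,\qquad\pi|_{E_i}=\lambda_i.\tag{7}$$

Let $L'$ be the exterior tensor product of the line bundles $\mathcal O_{E_i'}(3[0])$, and put $L=\pi^*L'$. This is the cube of an ample line bundle, so it is very ample by Lefschetz's theorem. Embed $A$ in projective space over $\mathbb F_q$ by the complete linear system of $L$. Then
$$\deg A=D\cdot3^s s!=\Delta D,\qquad|A(\mathbb F_q)|=\prod_i|E_i(\mathbb F_q)|=(1+o(1))q^s.$$

The *rank* of a subset of projective space is the dimension of the vector space it spans.

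**Lemma 8.**

*(i) Translations by elements of $\Gamma$ are induced by projective linear maps.*

*(ii) Every $\Gamma$-orbit in $A$ has rank $D$.*

*(iii) Every irreducible subvariety of $A$ of positive dimension has degree at least $D$.*

*Proof.* We work over $\overline{\mathbb F}_q$.

(i) Since $L$ is pulled back from $A'$, the group $\Gamma$ acts on $L$, and hence linearly on $H^0(A,L)$.

(ii) The sheaf $\pi_*\mathcal O_A$ splits under $\Gamma$ into $D$ torsion line bundles $\eta\in\operatorname{Pic}^0(A')$. Thus $\pi_*L=\bigoplus_\eta L'\otimes\eta$. Each summand is a translate of the very ample bundle $L'$, so $\pi_*L$ is globally generated. Its fibre at $x\in A'$ is $\bigoplus_{y\in\pi^{-1}(x)}L_y$. Hence $H^0(A,L)$ surjects onto this $D$-dimensional space, as required.

(iii) By cutting with general hyperplanes and using (B1), it suffices to treat an irreducible curve. Let $\nu:C\to A$ be its normalization, and let $\nu_j:C\to E_j'$ be the coordinates of $\pi\nu$. The curve has degree $3\sum_j\deg\nu_j$, where constant maps have degree $0$. Choose $i$ with $e=\deg\nu_i>0$.

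Let $J$ be the Jacobian of $C$. Pulling back divisors gives a homomorphism $\nu_i^*:E_i'\cong\operatorname{Pic}^0(E_i')\to J$. Summing the images of the points of a divisor gives a homomorphism $\nu_*:J\to A$. Put $\psi=\nu_*\nu_i^*$.

The $j$-th coordinate of $\pi\psi$ is $(\nu_j)_*\nu_i^*:E_i'\to E_j'$. For $j=i$ this is multiplication by $e$. For $j\ne i$ it is zero, because the two curves are not isogenous.

By (7), $\psi$ maps into $E_i$ and $\lambda_i\psi=[e]$. Taking degrees gives $D\mid e^2$. Since $D$ is prime, $e\ge D$. ∎

The next lemma converts large degree into large rank. Its chain of translates is modelled on zero estimates for group varieties [MW, Ph].

**Lemma 9.** *Every irreducible subvariety $X\subset A$ of positive dimension has rank at least $T$.*

*Proof.* Suppose $X$ has rank less than $T$, and let $\omega$ generate $\Gamma$. For $0\le j\le s-1$, put
$$A_j=A\cap\operatorname{span}\bigcup_{i=0}^{j\Delta}(X+i\omega).$$
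By Lemma 8(i), $A_j$ has rank less than $(j\Delta+1)T\le s\Delta T\le D$. By Lemma 8(ii), no $A_j$ contains a $\Gamma$-orbit. Lemma 8(i) also gives
$$A_j+i\omega\subset A_{j+1}\qquad(0\le i\le\Delta,\ \ j\le s-2).$$

Let $j\le s-2$, and let $X'$ be a component of $A_j$ of maximum dimension. This dimension is positive because $X\subset A_j$. The variety $X'$ contains no orbit, so it is not $\Gamma$-invariant. Since $D$ is prime and $D>\Delta$, the translates $X'+i\omega$ for $0\le i\le\Delta$ are distinct.

If $\dim A_{j+1}=\dim A_j$, all these translates are components of $A_{j+1}$. By Lemma 8(iii), their total degree is at least $(\Delta+1)D>\deg A$. This contradicts (B1), since $A_{j+1}$ is a linear section of $A$.

Thus $\dim A_{j+1}>\dim A_j$ for every $j\le s-2$, and so $\dim A_{s-1}\ge s$. Then $A_{s-1}=A$ contains an orbit, a contradiction. ∎

**Proof of Theorem 3.** Let $Y=A(\mathbb F_q)$, with a fixed coordinate vector over $\mathbb F_q$ for each point. Let $V$ be the space of linear forms over $\mathbb F_q$, and choose independent random $g_1,\dots,g_s\in V$.

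Each positive-dimensional component of $A\cap Z(g_1,\dots,g_{j-1})$ has rank at least $T$ by Lemma 9. So some $T$ coordinate functions are linearly independent on its affine cone. By (I), $g_j$ vanishes on it with probability at most $q^{-T}$. There are at most $\Delta D$ such components.

Hence, except with probability at most $s\Delta Dq^{-T}$, the set $A\cap Z(g_1,\dots,g_s)$ is finite. By (B1), it then has at most $\Delta D$ points. This gives an $(s,T,\Delta D)$-system.

Given $t\ge C_s$, put $\ell=t/C_s\ge1$ and $T=\lceil s^2\ell\rceil+2<2s^2\ell$. Then
$$\Delta D\le2s\Delta^2T<4s^3\Delta^2\ell=t.$$
Lemma 4(a) gives (1) for all $m\le n^\ell$. ∎
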